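\documentclass[twoside,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[mathcal]{euscript}
\usepackage{url}

\title{The vanishing conjecture for mixed Weil cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{dff}{Definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\To}{\longrightarrow}
\newcommand{\KK}{\mathbf K}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\LL}{\mathbf L}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Ql}{\overline{\QQ}_\ell}
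\newcommand{\unit}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\ab}{\mathit{ab}}
\newcommand{\DMgm}{\mathit{DM}_{\mathit{gm}}(k)_{\QQ}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\Der}{\mathit D}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spec}{\mathrm{Spec}\,}

\begin{document}

\begin{abstract}
Cisinski and D\'eglise conjectured that every mixed Weil cohomology
vanishes in negative degrees. We settle this for curves and abelian
varieties: a nonzero abelian variety has no negative cohomology in any
such theory if and only if it is geometrically isogenous to one defined
over a finite field. In particular, the conjecture fails over every perfect
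field which is not algebraic over a finite field. Over a finite field, it
implies the semisimplicity of Frobenius, and it follows from the
conjectures of Tate and of Kimura--O'Sullivan. Its analogue for
cohomologies defined only on products of curves and of a given variety
implies the standard conjectures $B$ and $D$ for that variety. For a finite
dimensional motive, this analogue is equivalent to the Tate conjecture up
to a finite group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

How much of a Weil cohomology is determined by its axioms? The classical
answer is the theorem of Katz and Messing~\cite{KM}: over a finite field,
a Weil cohomology which satisfies the weak Lefschetz theorem has the same
Betti numbers, and the same characteristic polynomials of Frobenius, as
$\ell$-adic cohomology. The mixed Weil theories of Cisinski and
D\'eglise~\cite{CD} are subject to much less. They are presheaves of
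commutative differential graded algebras on smooth schemes, satisfying
dimension, homotopy, stability, excision and K\"unneth axioms. These axioms
force finiteness, Poincar\'e duality and the existence of cycle classes.
In \cite[Remark 2.7.15]{CD} it is conjectured that they also force
$$H^n(X,E)=0\quad\text{for all $n<0$}$$
for every smooth scheme $X$. This is the one property which is missing for
such a theory to restrict to a Weil cohomology in the usual sense. We call
it the \emph{vanishing conjecture}.

We show in this paper that the vanishing conjecture, in spite of its formal
appearance, is an arithmetic statement. It can only hold over a field
algebraic over $\FF_p$, and there it is closely tied to the Tate
conjecture.

Let $k$ be a perfect field, with algebraic closure $\bar k$.

\begin{dff}
A smooth $k$-scheme $X$ has the \emph{vanishing property} if $H^n(X,E)=0$
for all $n<0$ and all mixed Weil theories $E$ over $k$, with coefficients
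in any field of characteristic zero.
\end{dff}

\begin{thmm}[Obstructions]\label{thm1}
Let $X$ be a smooth projective $k$-scheme with the vanishing property.
\begin{itemize}
\item[1.] If $k$ has characteristic zero, then $H^j(X,\Omega^i_X)=0$ for
$i\neq j$.
\item[2.] If $k$ has characteristic $p>0$, let $F$ be a finitely generated
field of definition of $X$, and let $\ell\neq p$. Then an open subgroup of
the absolute Galois group of $F$ acts on $H^*(X_{\bar k},\Ql)$ through a
torus. In particular, if $k$ is finite, Frobenius acts semisimply on
$H^*(X_{\bar k},\QQ_\ell)$.
\end{itemize}
\end{thmm}

For curves and abelian varieties, there is no other obstruction.

\begin{thmm}[Curves and abelian varieties]\label{thm2}
Let $X$ be either an abelian variety $A\neq0$ over $k$, or a smooth
projective geometrically connected curve with Jacobian $A\neq 0$. The
following conditions are equivalent.
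\begin{itemize}
\item[(i)] The scheme $X$ has the vanishing property.
\item[(ii)] In every mixed Weil theory, $X$ has its $\ell$-adic Betti
numbers.
\item[(iii)] The field $k$ has positive characteristic, and $A_{\bar k}$ is
isogenous to an abelian variety defined over a finite field.
\end{itemize}
Consequently, the vanishing conjecture is false over every perfect field
which is not algebraic over a finite field.
\end{thmm}

Suppose now that $k$ is finite, and let $X$ be any smooth projective
$k$-scheme. Let $\M_X$ be the rigid tensor category of Chow motives
generated by $X$ and by all curves. By a \emph{realization} of $\M_X$ we
mean a linear tensor functor to graded vector spaces which puts the
Lefschetz motive in degree $2$; no other axiom is imposed. Let $\Gamma_X$
be the subgroup of the Galois group of $\M_X$ modulo numerical equivalence
which acts trivially on curves. It is a reductive algebraic group. It is
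trivial if and only if the Tate conjecture on the poles of zeta functions
holds for all products of copies of $X$ and of curves (\ref{tate}).

\begin{thmm}[Vanishing and the Tate conjecture]\label{thm3}
Let $k$ be finite. Consider the following conditions on $X$.
\begin{itemize}
\item[(a)] For every realization $H$ of $\M_X$ and every integer $n$,
Frobenius has the same characteristic polynomial on $H^n(X)$ as on
$H^n(X_{\bar k},\QQ_\ell)$.
\item[(b)] For every realization $H$ of $\M_X$, one has $H^n(X)=0$ for
$n<0$.
\item[(c)] The group $\Gamma_X$ is finite.
\item[(d)] For every $\ell\neq p$, numerical equivalence and $\ell$-adic
homological equivalence agree on all products of copies of $X$ and of
curves, the Lefschetz standard conjecture holds for $X$, and Frobenius acts
semisimply on $H^*(X_{\bar k},\QQ_\ell)$.
\end{itemize}
Then {\upshape (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}. If the
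motive of $X$ is finite dimensional in the sense of Kimura and O'Sullivan,
then {\upshape (a), (b)} and {\upshape (c)} are equivalent.
\end{thmm}

Thus, for a finite dimensional motive, to remove the weak Lefschetz
hypothesis from the theorem of Katz and Messing on $\M_X$ is the same thing
as to prove the Tate conjecture up to a finite group. For theories defined
on all varieties at once, the answer is expressed by the Galois group $G$
of all numerical motives, and by its subgroup $\Gamma$ acting trivially on
curves.

\begin{thmm}[The conjecture over a finite field]\label{thm4}
Let $k$ be finite. If the vanishing conjecture holds over $k$, then the
identity component of $G$ is commutative, and $\Gamma$ has no nontrivial
cocharacter. If all Chow motives over $k$ are finite dimensional, the last
condition is equivalent to the vanishing conjecture. In particular, the
vanishing conjecture over $k$ follows from the conjectures of Tate and of
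Kimura--O'Sullivan.
\end{thmm}

Two opposite mechanisms are at work. Any multiplicative filtration of a
realization can be used to move its degrees, and the weight complex turns
the result into a mixed Weil theory. The Hodge filtration is the simplest
example. In positive characteristic, filtrations come from unipotent
elements of $\ell$-adic monodromy groups. On the other hand, the degree of
a motive of rank one cannot be moved if its Tate twists have tensor roots
of arbitrarily large order. Over a finite field, Honda's theorem provides
such roots for eigenvalues of Frobenius, and the Tate conjecture for
abelian varieties turns them into roots of motives. Even for one elliptic
curve, this argument uses algebraic cycles on abelian varieties of
unbounded dimension.

The Tate conjecture for abelian varieties over finite fields was reduced by
Milne~\cite{Mil2} to the Hodge conjecture for abelian varieties with
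complex multiplication, which is proved in the recent preprint~\cite{OAI};
see also the survey~\cite{Sur}. We use it for the implication
(iii)$\Rightarrow$(ii) of Theorem~\ref{thm2} and in the third part of the
paper. Theorem~\ref{thm1} and the counterexamples do not depend on it.

The other tools are older. Filtrations of fibre functors go back to
Saavedra~\cite{Saa}, and moving degrees along an auxiliary grading is the
shearing operation familiar from Koszul duality. The weight complex is due
to Bondarko~\cite{Bon1,Bon2}, after Gillet and Soul\'e, and we use its
multiplicative form due to Aoki~\cite{Aok}. The description of motives over
a finite field by Weil numbers is explained in~\cite{Mil1}. The use of
Kimura's nilpotence theorem to lift it to Chow motives follows
Kahn~\cite{Kah}. Weil cohomologies without Lefschetz axioms are studied
from other points of view in~\cite{Ayo,BVK}.

We should also say what is not proved here. The vanishing conjecture
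remains open for general varieties over a finite field. We obtain no new
case of the Tate conjecture or of the standard conjectures. We do not know
whether a finite group $\Gamma_X$ must be trivial, nor whether the
vanishing conjecture itself implies the finiteness of $\Gamma_X$; see
Remark~\ref{gap}.

\bigskip

The paper has three parts. The first one compares mixed Weil theories with
realizations of Chow motives, and explains how to change the grading of a
realization. The second one contains the proofs of Theorems~\ref{thm1}
and~\ref{thm2}. In the third one, we introduce the groups $\Gamma_X$ and
$\Gamma$, and prove Theorems~\ref{thm3} and~\ref{thm4}.


\section{Realizations and their gradings}

Throughout, $k$ is a perfect field, and $\KK$ denotes a field of
characteristic zero. All $k$-schemes are separated and of finite type. We
write $\Gr(\KK)$ for the category of finite dimensional $\ZZ$-graded
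$\KK$-vector spaces, with the Koszul sign rule. Reductive groups are not
assumed to be connected.

\subsection{Pure and mixed realizations}

\begin{paragr}\label{defreal}
Let $\M=\M(k)$ be the category of Chow motives with rational coefficients,
$h$ the contravariant motive functor, and $\LL$ the Lefschetz motive; see
\cite{And}. A \emph{tensor subcategory} of $\M$ will be a full subcategory
which contains $\LL$ and is stable under finite sums, direct factors,
tensor products and duals.

A \emph{realization} of a tensor subcategory $\A$ is a $\QQ$-linear
symmetric monoidal functor
$$H:\A\To\Gr(\KK)$$
such that $H(\LL)$ is concentrated in degree $2$. We write $H^n(X)$ for
$H^n(h(X))$. A realization preserves traces; in particular, the Euler
characteristic of $H(M)$ does not depend on $H$.

We denote by $\A_{\Qb}$ the pseudo-abelian envelope of $\A\otimes\Qb$.
Dimensions do not change when $\KK$ is enlarged. We may therefore assume,
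whenever convenient, that $\KK$ contains $\Qb$, and then $H$ extends to
$\A_{\Qb}$.
\end{paragr}

\begin{prop}\label{puremixed}
For any mixed Weil theory $E$ over $k$, there is a realization $H$ of $\M$
such that
$$H^n(X)\simeq H^n(X,E)$$
for all smooth projective $k$-schemes $X$ and all $n$. Conversely, for any
realization $H$ of $\M$, there is a mixed Weil theory $E$ with this
property.
\end{prop}

\begin{proof}
Let $\DMgm$ be Voevodsky's category of geometric motives, and $M(X)$ the
motive of a smooth scheme $X$. The rule $h(X)\mapsto M(X)^\vee$ identifies
$\M$, as a symmetric monoidal category, with the heart of a bounded weight
structure on $\DMgm$, and it sends $\LL$ to $\QQ(-1)[-2]$; see
\cite{Bon1,Bon2}.

By \cite[Theorem 3]{CD}, a mixed Weil theory $E$ defines a symmetric
monoidal triangulated functor $R:\DMgm\to\Der^b(\KK)$, compatible with Tate
twists, such that $R(M(X)^\vee)\simeq\mathbf R\Gamma(X,E)$. The cohomology
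of its restriction to $\M$ is the required realization.

Conversely, let $H$ be a realization of $\M$. We regard $\DMgm$ as a stable
symmetric monoidal $\infty$-category. By the main theorem of \cite{Aok},
the weight complex is an exact symmetric monoidal functor from $\DMgm$ to
the $\infty$-category of bounded complexes in $\M$, and it sends a Chow
motive to itself, placed in degree $0$. Applying $H$ termwise and taking
total complexes, we get an exact symmetric monoidal functor of
$\infty$-categories
$$R:\DMgm\To\Der(\KK)$$
which extends $H$. The contravariant functor $X\mapsto R(M(X)^\vee)$ on
smooth schemes is symmetric monoidal for the cartesian product. Hence it
lifts, through the diagonals, to a presheaf of commutative algebras in
$\Der(\KK)$. As $\KK$ has characteristic zero, this presheaf is represented
by a strict presheaf $E$ of commutative differential graded algebras
\cite[Propositions 7.1.4.11 and 1.3.4.25]{Lur}.

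Excision and homotopy invariance hold for $E$ because they hold for $M(X)$.
The dimension axiom and the K\"unneth formula hold because $R$ is monoidal.
Finally, $M(\GG_m)^\vee=\unit\oplus\LL[1]$, and $R(\LL[1])$ is a line in
degree $1$. This is the stability axiom.
\end{proof}

\begin{prop}\label{open}
Let $E$ be a mixed Weil theory. If $H^n(X,E)=0$ for $n<0$ whenever $X$ is
smooth and projective, then the same holds for every smooth $k$-scheme.
\end{prop}

\begin{proof}
We argue by induction on the dimension $d$. Let $U$ be smooth and connected
of dimension $d$, and let $Z\subset U$ be smooth and closed, of pure
codimension $c\geq1$. Omitting Tate twists, we have the Gysin sequence
\cite[Proposition 2.3.9]{CD}
$$H^{n-2c}(Z,E)\To H^n(U,E)\To H^n(U-Z,E)\To H^{n-2c+1}(Z,E)\, .$$
For $n<0$, the outer terms vanish by induction. Since $k$ is perfect, any
reduced closed subscheme has a stratification by smooth ones. Hence, in
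dimension $d$, the groups of negative degree do not change on passing to a
dense open subscheme. By \cite[Theorem 4.1]{dJ}, some dense open
$U'\subset U$ has a finite \'etale cover $V'$ which is dense and open in a
smooth projective scheme. The negative cohomology of $V'$ is thus zero. So
is that of $U'$, because $M(U')$ is a direct factor of $M(V')$.
\end{proof}

\subsection{Regrading}

\begin{df}
Let $H$ be a realization of $\A$. A \emph{tensor filtration} of $H$
consists of a finite increasing filtration $(W_aH(M))_{a\in\ZZ}$ of each
$H(M)$ by graded subspaces, with the following properties.
\begin{itemize}
\item[(1)] The filtrations are preserved by the morphisms of $\A$.
\item[(2)] The isomorphism $H(M\otimes N)\simeq H(M)\otimes H(N)$
identifies the filtration on the left with the tensor product of the
filtrations on the right.
\item[(3)] One has $\gr_aH(\unit)=\gr_aH(\LL)=0$ for $a\neq0$.
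\end{itemize}
It is \emph{nontrivial on $M$} if $\gr_aH(M)\neq0$ for some $a\neq0$.
\end{df}

\begin{prop}\label{shear}
Let $W$ be a tensor filtration of $H$. For any integer $m$, the formula
$$H^n_{\langle m\rangle}(M)=\bigoplus_{a\in\ZZ}\gr_aH^{n-2ma}(M)$$
defines a realization of $\A$. If $W$ is nontrivial on $M$, then, for a
suitable $m$, the space $H_{\langle m\rangle}(M)$ has a nonzero component
of negative degree.
\end{prop}

\begin{proof}
Passing to the associated graded space is a linear symmetric monoidal
functor on finitely filtered vector spaces. So $\gr\,H$ is a symmetric
monoidal functor to bigraded spaces, in which the sign rule is governed by
the degree $i$ coming from $H$. We place the bidegree $(i,a)$ in degree
$i+2ma$. This function is additive and has the parity of $i$, so we obtain
a symmetric monoidal functor to $\Gr(\KK)$. By (3), it leaves $\LL$ in
degree $2$. If $\gr_aH^i(M)\neq0$ with $a\neq0$, we choose $m$ such that
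$i+2ma<0$.
\end{proof}

\begin{paragr}
A \emph{derivation} of $H$ is a natural endomorphism $D$ of $H$, of degree
zero, such that $D_{M\otimes N}=D_M\otimes1+1\otimes D_N$. We say that it
is \emph{nilpotent} if each $D_M$ is.
\end{paragr}

\begin{lm}\label{nilp}
A nilpotent derivation $D$ determines a tensor filtration, which is
nontrivial on every $M$ such that $D_M\neq0$.
\end{lm}

\begin{proof}
We take the monodromy filtration \cite[1.6.1]{Del2}, which is given by
$$W_aH(M)=\sum_{j\geq\max(0,-a)}D_M^{\,j}\big(\ker D_M^{\,a+2j+1}\big)\, .$$
This formula proves (1). Property (2) is \cite[1.6.9]{Del2}, and (3) holds
because a nilpotent endomorphism of a line is zero. The last assertion
follows from the inclusions $D_M(W_a)\subset W_{a-2}$.
\end{proof}

\begin{paragr}\label{groups}
To apply this, we need derivations which are defined on all motives at
once. Assume that $\KK$ is algebraically closed, and let $G$ be a closed
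subgroup of the affine group scheme of tensor automorphisms of $H$. For a
finite set $\Sigma$ of objects of $\A$, let $G_\Sigma$ be the image of $G$
in $\prod_{M\in\Sigma}\GL(H(M))$. Then $G$ is the filtered limit of the
$G_\Sigma$, and the transition maps are surjective. We write $G_M$ for
$G_{\{M\}}$. A compatible family of elements of the Lie algebras of the
$G_\Sigma$ defines a derivation of $H$.

We say that $G$ is \emph{admissible} if each $G_\Sigma$ is connected and
has a connected semisimple normal subgroup $S_\Sigma$ such that
$G_\Sigma/S_\Sigma$ is commutative, with unipotent part of dimension at
most one. The group $S_\Sigma$ is then the derived group of $G_\Sigma$, so
the maps between the $S_\Sigma$ are surjective too. A connected
pro-reductive group is admissible.
\end{paragr}

\begin{prop}\label{lift}
Let $G$ be admissible, and let $M$ be an object of $\A$.
\begin{itemize}
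\item[(a)] Any homomorphism $\SL_2\to G_M$ lifts to $G$.
\item[(b)] If $G_M$ is not a torus, then $H$ has a tensor filtration which
is nontrivial on $M$.
\end{itemize}
\end{prop}

\begin{proof}
We only consider sets $\Sigma$ which contain $M$. The surjection of
semisimple Lie algebras $\mathrm{Lie}\,S_\Sigma\to\mathrm{Lie}\,S_M$ has a
unique section whose image is an ideal. By uniqueness, these sections are
compatible when $\Sigma$ grows. A homomorphism $\SL_2\to G_M$ factors
through $S_M$, and thus gives compatible maps
$\mathfrak{sl}_2\to\mathrm{Lie}\,S_\Sigma$. They integrate uniquely,
because $\SL_2$ is simply connected. This proves (a).

By Lemma \ref{nilp}, to prove (b) it is enough to find a nilpotent
derivation $D$ with $D_M\neq0$. If $S_M\neq1$, we lift a nontrivial
homomorphism $\SL_2\to S_M$ to $G$, and take for $D$ the image of a nonzero
nilpotent element of $\mathfrak{sl}_2$.

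Suppose that $S_M=1$. Then $G_M$ is commutative, and its unipotent part
$U_M$ has dimension one. As every derivation of a semisimple Lie algebra is
inner, $\mathrm{Lie}\,G_\Sigma$ is the direct sum of
$\mathrm{Lie}\,S_\Sigma$ and of its centralizer. This centralizer is
abelian, hence central. So the connected centre $Z_\Sigma$ of $G_\Sigma$
maps by an isogeny onto $G_\Sigma/S_\Sigma$. It follows that the unipotent
part $U_\Sigma$ of $Z_\Sigma$ has dimension at most one, and maps onto
$U_M$. All the maps $\mathrm{Lie}\,U_\Sigma\to\mathrm{Lie}\,U_M$ are
therefore isomorphisms, and a generator of $\mathrm{Lie}\,U_M$ gives $D$.
\end{proof}


\section{The vanishing property}

\subsection{Hodge and Galois obstructions}

\begin{paragr}\label{principle}
By Propositions \ref{puremixed} and \ref{shear}, if a smooth projective
scheme $X$ has the vanishing property, then every tensor filtration of
every realization of $\M$ is trivial on $h(X)$.
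\end{paragr}

\begin{paragr}\label{hodge}
Suppose that $k$ has characteristic zero, and let $H$ be de~Rham
cohomology. The Hodge filtration $\mathrm{Fil}$ is preserved by morphisms
of motives and is compatible with the K\"unneth formula. Moreover $H(\LL)$
has type $(1,1)$. Hence
$$W_aH^n(M)=\mathrm{Fil}^{\lceil(n-a)/2\rceil}H^n(M)$$
is a tensor filtration. By the degeneration of the Hodge spectral sequence,
$$\gr_aH(X)=\bigoplus_{j-i=a}H^j(X,\Omega^i_X)\, .$$
This proves the first assertion of Theorem \ref{thm1}. For instance, in the
realization $H_{\langle1\rangle}$, the cohomology of an elliptic curve sits
in degrees $-1$, $0$, $2$ and $3$.
\end{paragr}

\begin{paragr}\label{monodromy}
Suppose now that $k$ has characteristic $p>0$. Fix $\ell\neq p$, and
consider the realization $H_\ell(M)=H^*(M_{\bar k},\Ql)$. Given a finite
set $\Sigma$ of motives, choose a finitely generated subfield
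$F\subset\bar k$ over which they have models. The absolute Galois group
$\Gal_F$ acts on the spaces $H_\ell(M)$ for $M\in\Sigma$. Let
$\Gal_F^{\mathit{geo}}$ be its subgroup acting trivially on
$\overline{\FF}_p$. We denote by
$$S_\Sigma\subset G_\Sigma\subset\prod_{M\in\Sigma}\GL(H_\ell(M))$$
the identity components of the Zariski closures of the images of
$\Gal_F^{\mathit{geo}}$ and of $\Gal_F$.

For a finitely generated extension $F'$ of $F$, the maps
$\Gal_{F'}\to\Gal_F$ and
$\Gal^{\mathit{geo}}_{F'}\to\Gal^{\mathit{geo}}_F$ have open images. Any
two models become isomorphic over such an extension. Hence $G_\Sigma$ and
$S_\Sigma$ do not depend on the choices, and the $G_\Sigma$ form a
projective system with surjective transition maps. Since every morphism of
motives is defined over some $F$, the limit $G_\ell$ of this system is a
closed subgroup of the group of tensor automorphisms of $H_\ell$.
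\end{paragr}

\begin{lm}\label{adm}
The group $G_\ell$ is admissible.
\end{lm}

\begin{proof}
The motives of $\Sigma$ spread out over a smooth variety over a finite
field, with function field $F$. Their cohomology groups then come from pure
lisse sheaves. By Deligne's theorems \cite[3.4.1(iii) and 1.3.9]{Del2}, the
group $S_\Sigma$ is semisimple. It is clearly normal in $G_\Sigma$.

After a finite extension of $F$, the group $\Gal_F$ maps to
$G_\Sigma(\Ql)$. The image of $\Gal_F^{\mathit{geo}}$ in
$G_\Sigma/S_\Sigma$ is finite, and becomes trivial after another finite
extension. Then $\Gal_F\to(G_\Sigma/S_\Sigma)(\Ql)$ factors through a
continuous homomorphism from $\widehat{\ZZ}$, with Zariski dense image. So
$G_\Sigma/S_\Sigma$ has a Zariski dense cyclic subgroup. It is therefore
commutative, and its unipotent part has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
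The first assertion was proved in \ref{hodge}. In characteristic $p$, it
follows from \ref{principle}, Lemma \ref{adm} and Proposition \ref{lift}
that $G_{h(X)}$ is a torus. An open subgroup of $\Gal_F$ acts through it.
If $k$ is finite, a power of Frobenius is thus semisimple, and so is
Frobenius itself.
\end{proof}

\subsection{Motives of abelian type over a finite field}

\begin{paragr}\label{notationab}
In this subsection, $k$ is a finite field with $q$ elements. We fix
$\ell\neq p$ and an embedding $\Qb\subset\Ql$. The Frobenius endomorphisms
$\Fr_M$ define a tensor automorphism of the identity functor of $\M$, with
$\Fr_\LL=q$. A \emph{Weil number of weight $w\in\ZZ$} is an algebraic
number $\pi$ whose complex conjugates all have absolute value $q^{w/2}$,
and such that $q^r\pi$ is an algebraic integer for $r$ large. For any
motive $M$, the eigenvalues of Frobenius on $H^w_\ell(M)$ are Weil numbers
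of weight $w$ \cite{Del1}.

Let $\M^{\ab}$ be the tensor subcategory generated by the smooth projective
curves, geometrically connected or not. It is also generated by abelian
varieties and Artin motives. Recall that, over any field, the motive of an
abelian variety $A$ has a direct factor $h^1(A)$, which is additive and
functorial in $A$, and that
\begin{equation}\label{sym}
h(A)\simeq\bigoplus_{n\geq0}\mathrm{Sym}^n\,h^1(A)\, ;
\end{equation}
see \cite{Kun} and \cite[Chapter 4]{And}.
\end{paragr}

\begin{paragr}\label{inputs}
We shall use the following three theorems.
\begin{itemize}
\item[(H)] \emph{Honda} \cite{Hon}.--- Any algebraic integer which is a
Weil number of weight $1$ is an eigenvalue of Frobenius on $H^1_\ell(A)$,
for some abelian variety $A$ over $k$.
\item[(K)] \emph{Kimura, O'Sullivan} \cite{Kim}, \cite[\S9]{AK}.--- The
finite dimensional motives form a tensor subcategory, which contains
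$\M^{\ab}$. The numerically trivial endomorphisms of a finite dimensional
motive form a nilpotent ideal. The same holds with coefficients in $\Qb$.
\item[(T)] \emph{The Tate conjecture for abelian varieties}
\cite{Mil2,OAI}.--- For any abelian variety $A$ over a finite field and any
$r$, the classes of algebraic cycles span the Galois invariants of
$H^{2r}(A_{\bar k},\QQ_\ell(r))$.
\end{itemize}
Every object of $\M^{\ab}$ is a direct factor of a sum of Tate twists of
motives of abelian varieties over finite extensions of $k$. So (T) implies
that, for $M$ and $N$ in $\M^{\ab}_{\Qb}$, the Frobenius equivariant maps
from $H_\ell(M)$ to $H_\ell(N)$ are spanned by morphisms of motives.
\end{paragr}

\begin{df}
A \emph{line} is an object $L$ of $\M^{\ab}_{\Qb}$ such that $H_\ell(L)$
has dimension one. We denote by $w(L)$ the degree of $H_\ell(L)$, and by
$\pi(L)$ the eigenvalue of Frobenius on it.
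\end{df}

\begin{lm}\label{lines}
\begin{itemize}
\item[(a)] Two lines with the same eigenvalue of Frobenius are isomorphic.
Every line is invertible for the tensor product.
\item[(b)] With coefficients in $\Qb$, Artin motives and the motives
$h^1(A)$ are sums of lines.
\item[(c)] Every Weil number is of the form $\pi(L)$.
\item[(d)] Let $L$ be a line, and put $w=w(L)$. For every sufficiently
large $r$, there is a line $L_r$ such that
$$L\otimes\LL^{\otimes r}\simeq L_r^{\otimes(w+2r)}\, .$$
\end{itemize}
\end{lm}

\begin{proof}
Suppose that $\pi(L)=\pi(L')$. By (T), there are morphisms $f:L\to L'$ and
$g:L'\to L$ with nonzero $\ell$-adic realizations. Both $gf$ and $fg$ act
in cohomology by the same scalar $c\neq0$. Up to sign, $c$ is the trace of
$gf$, so it lies in $\Qb$. The endomorphisms $gf-c$ and $fg-c$ are
homologically trivial, hence nilpotent by (K). Thus $f$ is invertible.
Applying this to $L\otimes L^\vee$ and $\unit$ completes the proof of (a).

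Artin motives split into lines because the Galois group of $k$ is abelian.
By \cite{Tat}, the algebra $\End(A)\otimes\QQ$ contains a commutative
semisimple subalgebra of dimension $2\dim A$, whose extension to $\Ql$ acts
faithfully on $H^1_\ell(A)$. Its primitive idempotents over $\Qb$ cut
$h^1(A)$ into lines. This proves (b).

Let $\pi$ be a Weil number of weight $w$. Take $r$ so large that $q^r\pi$
is an algebraic integer and $w+2r\geq1$, and choose $\rho$ such that
$$\rho^{w+2r}=q^r\pi\, .$$
Then $\rho$ is an algebraic integer, and all its conjugates have absolute
value $q^{1/2}$. By (H) and (b), there is a line $L_r$ with
$\pi(L_r)=\rho$. The line $L_r^{\otimes(w+2r)}\otimes\LL^{\otimes-r}$ has
eigenvalue $\pi$. This gives (c), and (d) follows from (a).
\end{proof}

\begin{thm}\label{rigid}
Let $H$ be any realization of $\M^{\ab}$. For every line $L$, the space
$H(L)$ has dimension one and is concentrated in degree $w(L)$.
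\end{thm}

\begin{proof}
As $L$ is invertible, $H(L)$ has dimension one. Let $d(L)$ be its degree,
and put $w=w(L)$. The function $d$ is additive for tensor products, and
$d(\LL)=2$. By Lemma \ref{lines}(d), we have
$$d(L)+2r=(w+2r)\,d(L_r)$$
for all large $r$. So $d(L)-w$ is divisible by $w+2r$ for all large $r$,
and must be zero.
\end{proof}

\begin{rem}
It is essential that $H$ be defined on all curves. The Frobenius eigenlines
of an ordinary elliptic curve define a cocharacter of determinant one of
its $\ell$-adic monodromy torus. By Proposition \ref{shear}, the tensor
subcategory generated by this one curve has realizations with negative
cohomology. Theorem \ref{rigid} shows that they do not extend to
$\M^{\ab}$.
\end{rem}

\subsection{Curves and abelian varieties}

\begin{paragr}
We return to an arbitrary perfect field $k$. For a geometrically connected
curve $X$ with Jacobian $A$, one has
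$h(X)\simeq\unit\oplus h^1(A)\oplus\LL$. For any realization $H$, the Euler
characteristic of $H(h^1(A))$ is $-2\dim A$. In view of \eqref{sym} and of
Proposition \ref{puremixed}, condition (ii) of Theorem \ref{thm2} will hold
as soon as $H(h^1(A))$ is concentrated in degree $1$ for every realization
$H$ of $\M(k)$.
\end{paragr}

\begin{proof}[Proof of Theorem \ref{thm2}]
It is clear that (ii) implies (i).

Assume (i). Since $H^0(X,\Omega^1_X)\neq0$, Theorem \ref{thm1} shows that
$k$ has characteristic $p>0$, and that the group $G_{h^1(A)}$ of
\ref{monodromy} is a torus. Its connected semisimple subgroup $S_{h^1(A)}$
is then trivial. Thus $A_{\bar k}$ has a model $A_F$ over a finitely
generated field $F$ such that $\Gal_F^{\mathit{geo}}$ acts trivially on its
Tate module. Condition (iii) now follows by a classical argument (compare
\cite{Gro}). Spread $A_F$ to an abelian scheme over a smooth geometrically
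connected variety over a finite field $k_0$. After enlarging $k_0$, this
variety has a rational point; let $A_0$ be the fibre at this point. The
Tate modules of $A_F$ and of $A_0\otimes_{k_0}F$ are isomorphic as
representations of $\Gal_F$. By the isogeny theorem of Zarhin and Mori
\cite[Chapter XII]{MB}, these two abelian varieties are isogenous.

Assume (iii). Using Weil restriction, we find an abelian variety $B$ over
$\FF_p$ and a finite Galois extension $k'$ of $k$ such that $A_{k'}$ is an
isogeny factor of $B_{k'}$. Put $P=h(\spec k')$. Then $h^1(A)$ is a direct
factor of $h^1(A)\otimes P$, which is a direct factor of
$h^1(B_k)\otimes P$. Let $H$ be a realization of $\M(k)$. Its composition
with the base change functor $\M^{\ab}(\FF_p)\to\M(k)$ is a realization. By
Lemma \ref{lines}(b) and Theorem \ref{rigid}, the space $H(h^1(B_k))$ is
concentrated in degree $1$. On the other hand, $P\otimes P$ is a sum of
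copies of $P$. Comparing highest and lowest degrees, we see that $H(P)$ is
concentrated in degree $0$. Hence $H(h^1(A))$ is concentrated in degree
$1$, which proves (ii).

Finally, suppose that $k$ is not algebraic over a finite field. In
characteristic zero, no elliptic curve satisfies (iii). In characteristic
$p$, take an elliptic curve whose $j$-invariant is transcendental over
$\FF_p$. It does not satisfy (iii), because the finite subgroup schemes of
an elliptic curve defined over $\overline{\FF}_p$, and hence its quotients,
are all defined over $\overline{\FF}_p$.
\end{proof}


\section{Vanishing and the Tate conjecture}

\emph{In this part, $k$ is a finite field with $q$ elements.} We keep the
notation of \ref{notationab}.

\subsection{The defect of the Tate conjecture}

\begin{paragr}
Let $\N$ be the category of motives modulo numerical equivalence, with
coefficients in $\Qb$. It is abelian semisimple \cite{Jan}. The K\"unneth
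projectors are algebraic \cite{KM}, so $\N$ is graded by weights, and it
becomes Tannakian after the usual change of signs in the commutativity
constraint \cite[Corollary 2]{Jan}. Choose a fibre functor over an
algebraically closed field $\Omega\supset\Qb$, and place the part of weight
$w$ in degree $w$. We obtain a symmetric monoidal functor
$$\omega:\N\To\Gr(\Omega)\, ,$$
whose composition with $\M\to\N$ is a realization.

Let $\A$ be a tensor subcategory of $\M$ which contains $\M^{\ab}$, and let
$\N_\A$ be the Tannakian subcategory of $\N$ which it generates. The group
$G_\A$ of tensor automorphisms of $\omega$ on $\N_\A$ is pro-reductive. As
the simple objects of $\N_\A$ have only scalar endomorphisms, they
correspond exactly to the irreducible representations of $G_\A$. We put
$$\Gamma_\A=\ker\big(G_\A\To G_{\M^{\ab}}\big)\, .$$
This is a normal subgroup of $G_\A$, hence a pro-reductive group. We denote
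by $\T_\A$ the full subcategory of $\N_\A$ formed by the objects $T$ such
that $\Fr_T=1$. They have weight zero.

For $\A=\M$, these are the groups $G$ and $\Gamma$ of the introduction. For
the tensor subcategory $\M_X$ generated by $\M^{\ab}$ and by $h(X)$, we
write $\N_X$, $\Gamma_X$ and $\T_X$. The group $\Gamma_X$ acts faithfully
on $\omega(h(X))$, so it is algebraic.
\end{paragr}

\begin{prop}\label{defect}
\begin{itemize}
\item[(a)] Every object of $\N_\A$ is a sum of objects $T\otimes L$, where
$T$ is in $\T_\A$ and $L$ is a line.
\item[(b)] The functor $\omega$ induces an equivalence from
$\T_\A\otimes_{\Qb}\Omega$ to the category of finite dimensional
representations of $\Gamma_\A$.
\end{itemize}
\end{prop}

\begin{proof}
Frobenius acts on a simple object $M$ by a scalar, which is a Weil number.
By Lemma \ref{lines}(c), this scalar is $\pi(L)$ for some line $L$. Then
$M\otimes L^\vee$ is in $\T_\A$, whence (a).

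Let $T$ be in $\T_\A$. The subspace $\omega(T)^{\Gamma_\A}$ is stable under
$G_\A$, which acts on it through $G_{\M^{\ab}}$. By Lemma \ref{lines}(b),
it corresponds to a sum of lines. Their eigenvalue is $1$, so they are
isomorphic to $\unit$ by Lemma \ref{lines}(a). Hence
$$\omega(T)^{\Gamma_\A}=\omega(T)^{G_\A}=\Hom(\unit,T)\otimes_{\Qb}\Omega\, .$$
By duality, the functor in (b) is fully faithful. Any representation of the
pro-reductive subgroup $\Gamma_\A$ is a direct factor of some $\omega(M)$.
By (a), the restriction of $\omega(M)$ to $\Gamma_\A$ is of the form
$\omega(T)$. Since $\T_\A\otimes_{\Qb}\Omega$ is semisimple abelian, the
functor is essentially surjective.
\end{proof}

\begin{paragr}\label{tate}
Let $Y$ be a product of copies of $X$ and of curves, and let $T$ be the
largest direct factor of $h(Y)\otimes\LL^{\otimes-i}$ in $\N_X$ on which
Frobenius is the identity. The rank of $T$ is the order of the pole of
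$\zeta(Y,s)$ at $s=i$. The multiplicity of $\unit$ in $T$ is the rank of
the group of cycles of codimension $i$ on $Y$ modulo numerical equivalence.
The Tate conjecture, in the form used in this paper, says that these two
numbers are equal, that is, that $T$ is a sum of copies of $\unit$.

Every simple object of $\T_X$ occurs in such a $T$. By Proposition
\ref{defect}, the Tate conjecture therefore holds for all these $Y$ if and
only if $\Gamma_X=1$. Likewise, it holds for all smooth projective
$k$-schemes if and only if $\Gamma=1$. The group $\Gamma_X$ is finite if
and only if $\T_X$ has finitely many simple objects, up to isomorphism.
\end{paragr}

\subsection{Cocharacters}

\begin{paragr}\label{nil}
We will use the following elementary remark. Let $M\mapsto\overline M$ be a
full additive functor between pseudo-abelian categories, such that the
kernel of $\End(M)\to\End(\overline M)$ is nilpotent for every $M$. Then
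idempotents lift, and an endomorphism $f$ is invertible as soon as
$\overline f$ is. Hence $M$ is a direct factor of $N$ whenever
$\overline M$ is a direct factor of $\overline N$, and $M\simeq N$ whenever
$\overline M\simeq\overline N$.

By (K), this applies to $\A_{\Qb}\to\N_\A$ when the objects of $\A$ are
finite dimensional. In that case, by the splitting theorem of Andr\'e--Kahn
and O'Sullivan \cite{AK,OS}, this functor moreover has a $\Qb$-linear
symmetric monoidal section.
\end{paragr}

\begin{prop}\label{cochar}
Let $\A$ be the tensor subcategory generated by $\M^{\ab}$ and by a family
of smooth projective schemes $X_i$.
\begin{itemize}
\item[(a)] Suppose that $H^n(X_i)=0$ for all $n<0$, all $i$, and all
realizations $H$ of $\A$. Then $\Gamma_\A$ has no nontrivial cocharacter.
\item[(b)] Suppose that $\Gamma_\A$ has no nontrivial cocharacter, and that
the motives $h(X_i)$ are finite dimensional. Then, for every realization
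$H$ of $\A$, and for all $i$ and $n$,
$$\det\big(1-t\,\Fr\mid H^n(X_i)\big)=\det\big(1-t\,\Fr\mid H^n_\ell(X_i)\big)\, .$$
\end{itemize}
\end{prop}

\begin{proof}
A cocharacter of $\Gamma_\A$ defines a second grading of the realization
$\omega$ of $\A$. It is compatible with morphisms and tensor products, and
is trivial on $\M^{\ab}$, in particular on $\LL$. It thus defines a tensor
filtration. If the cocharacter is nontrivial, this filtration is nontrivial
on one of the generators $h(X_i)$. So (a) follows from Proposition
\ref{shear}.

Let us prove (b). The identity component $\Gamma_\A^\circ$ is admissible.
If one of its algebraic quotients were not a torus, Proposition
\ref{lift}(a) would give a nontrivial homomorphism $\SL_2\to\Gamma_\A$,
hence a nontrivial cocharacter. So $\Gamma_\A^\circ$ is a pro-torus, and
its character group has no nonzero homomorphism to $\ZZ$. It follows that
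$\Gamma_\A$ acquires no cocharacter over any extension of $\Omega$.

Let $s:\N_\A\to\A_{\Qb}$ be a symmetric monoidal section, and let $H$ be a
realization of $\A$. An object $T$ of $\T_\A$ has weight zero, so one of
its exterior powers vanishes. Therefore $H(sT)$ is concentrated in even
degrees. The functor $T\mapsto H(sT)$ is thus a fibre functor on the
semisimple category $\T_\A$, equipped with a grading compatible with tensor
products. Over a common extension of the fields of coefficients, this fibre
functor becomes isomorphic to $\omega$. By Proposition \ref{defect}(b), its
grading is then given by a cocharacter of $\Gamma_\A$, which has to be
trivial. So $H(sT)$ is concentrated in degree $0$, and its dimension is the
rank of $T$.

By Proposition \ref{defect}(a) and \ref{nil}, there is an isomorphism of
Chow motives
$$h(X_i)\simeq\bigoplus_j s(T_j)\otimes L_j\, ,$$
where the $T_j$ are in $\T_\A$ and the $L_j$ are lines. The endomorphisms
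$\Fr-1$ of $s(T_j)$ and $\Fr-\pi(L_j)$ of $L_j$ are numerically trivial,
hence nilpotent. Using Theorem \ref{rigid}, we obtain
$$\det\big(1-t\,\Fr\mid H^n(X_i)\big)
=\prod_{w(L_j)=n}\big(1-\pi(L_j)\,t\big)^{\mathrm{rk}\,T_j}\, .$$
The right hand side does not depend on $H$, and $H_\ell$ is one of the
realizations to which the formula applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Assume the vanishing conjecture over $k$. The group $G^\circ$ is
admissible. By \ref{principle} and Proposition \ref{lift}(b), it acts on
each $\omega(h(X))$ through a torus, so it is commutative. By Propositions
\ref{puremixed} and \ref{cochar}(a), the group $\Gamma$ has no nontrivial
cocharacter.

Conversely, suppose that $\Gamma$ has no nontrivial cocharacter, and that
all motives are finite dimensional. By Propositions \ref{cochar}(b) and
\ref{puremixed}, all smooth projective schemes have the vanishing property.
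By Proposition \ref{open}, so do all smooth schemes. The last assertion
follows, since the Tate conjecture says that $\Gamma=1$.
\end{proof}

\subsection{The standard conjectures}

\begin{prop}\label{D}
Let $X$ be a smooth projective $k$-scheme such that $\Gamma_X$ is finite.
Then every numerically trivial morphism of $\M_X$ induces zero in
$\ell$-adic cohomology.
\end{prop}

\begin{proof}
Let $\C$ be the pseudo-abelian envelope of the quotient of $(\M_X)_{\Qb}$
by the kernel of $H_\ell$. The functor $\C\to\N_X$ is full, and we have to
prove that it is faithful. If $f$ is a numerically trivial endomorphism in
$\C$, the trace of the composition of any positive power of $f$ with any
K\"unneth projector is zero. So $H_\ell(f)$ is nilpotent. An algebra of
nilpotent matrices is nilpotent, so \ref{nil} applies to $\C\to\N_X$ (this
is \cite[Corollary 1]{Jan}).

As $\Gamma_X$ is finite, $\T_X$ has only finitely many simple objects. Let
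$Q$ be an object of $\C$ which lifts their sum. By \ref{nil}, any object of
$\C$ whose image lies in $\T_X$ is a direct factor of a sum of copies of
$Q$. Let $I\subset\End(Q)$ be the ideal of numerically trivial
endomorphisms, and choose $r$ such that $I^r=0$. A numerically trivial
morphism between two such objects is given by a matrix with entries in $I$.
Hence any composition of $r$ such morphisms is zero. The point is that $r$
does not depend on the objects.

By duality, it is enough to consider a numerically trivial morphism
$z:\unit\to M$ of $\C$. In $\C$, the endomorphism $\Fr_M$ is annihilated by
a polynomial with coefficients in $\Qb$, so $M$ is the sum of its
generalized eigenspaces. As $z$ commutes with Frobenius, we may assume that
$\Fr_M-1$ is nilpotent. Its image in the semisimple algebra
$\End(\overline M)$ is central and nilpotent, hence zero. So $\overline M$
and all its tensor powers lie in $\T_X$. Now $z^{\otimes r}$ is the
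composition of the $r$ numerically trivial morphisms
$$\unit\xrightarrow{\ z\ }M\xrightarrow{1\otimes z}M^{\otimes2}
\To\cdots\xrightarrow{1\otimes z}M^{\otimes r}\, .$$
Therefore $H_\ell(z)^{\otimes r}=0$, and $H_\ell(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
It is clear that (a) implies (b). A reductive algebraic group over $\Omega$
is finite if and only if it has no nontrivial cocharacter. Hence
Proposition \ref{cochar} shows that (b) implies (c), and that (c) implies
(a) when $h(X)$ is finite dimensional.

Assume (c). This condition does not involve $\ell$, so Proposition \ref{D}
gives the first assertion of (d) for every $\ell\neq p$. The category of
homological motives generated by $X$ and by the curves is therefore abelian
semisimple \cite{Jan}, and $\ell$-adic cohomology is an exact and faithful
functor on it. The Lefschetz morphisms between the K\"unneth components of
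$h(X)$ induce isomorphisms in cohomology \cite[4.1.1]{Del2}, so they are
invertible in this category. This is the Lefschetz standard conjecture for
$X$. Finally, Frobenius is central in the finite dimensional semisimple
$\QQ$-algebra of homological endomorphisms of $h(X)$. Its minimal
polynomial thus has simple roots.
\end{proof}

\begin{rem}\label{gap}
The vanishing conjecture concerns realizations of the whole of $\M$,
whereas condition (b) of Theorem \ref{thm3} concerns those of $\M_X$. The
difference is that a cocharacter of $\Gamma_X$ need not lift to $\Gamma$.
Proposition \ref{lift} removes this difficulty for semisimple groups, but
not for tori, and the Weil numbers show that it really occurs for tori. By
Theorem \ref{thm4}, if the vanishing conjecture holds and some $\Gamma_X$
is infinite, then $\Gamma^\circ$ is a nontrivial pro-torus whose character
group has no nonzero homomorphism to $\ZZ$. We do not know how to exclude
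this possibility.
\end{rem}


\end{document}
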